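# Filtered difference schemes in numerical relativity: Long-term stability without a sharp energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** A convergent difference scheme for a symmetric hyperbolic system can grow exponentially faster than the system itself. The usual remedies are to arrange the scheme around a sharp energy or to add Kreiss–Oliger dissipation. We exhibit a problem on which both fail, and give a remedy that needs neither. Any stable, convergent scheme is supplemented with occasional projections onto smooth functions. If the continuum solutions and finitely many of their derivatives are bounded by $e^{\omega t}$, the fully discrete error is then $O(h^p(1+t)^be^{\omega t})$ for all times, with the original order $p$ and the exact continuum rate $\omega$. An $L^2$ bound alone, even one that loses derivatives, gives any rate above $\omega$. We extend these results to quasi-linear systems, and prove convergence uniformly in time for a scalar field on an excised, slowly rotating Kerr–de Sitter black hole.

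## I. Introduction

Simulations of Einstein's equations must often run for many crossing times, and convergence says little about such runs. The energy method bounds the error by $Ch^pe^{\beta t}$, where $h$ is the grid spacing and $\beta$ may far exceed any growth rate of the differential equation. Lehner, Neilsen, Reula and Tiglio [1] showed that the excess growth does occur in test problems of numerical relativity. They called it an *artificial long-term instability* (ALTI).

Their main remedy applies when a sharp local energy estimate is known. The equations are rearranged so that the estimate follows from summation by parts (SBP) without the Leibniz rule, and the semi-discrete scheme inherits it. Such a scheme is called *strictly stable*. They also pointed out the limits of the method: the conserved energy is indefinite inside a black hole, and they had no sharp energy for the gauge wave. Where growth remained, they found experimentally that dissipation controlled it.

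Proofs of strict stability, before and since, have been tied to an explicit energy [2–5]. Erickson [6] found that SBP schemes can miss the continuum rate even for $2\times2$ systems in one dimension. Spurious growth also affects split-form schemes [7]. Bercik and Zingg [8] argue, from modified equations and experiments, that a little dissipation controls it. The closest general theorems we know are those of Ervedoza and Zuazua [9], in which numerical viscosity gives exponential decay uniformly in the mesh. They concern time-independent damped systems with a monotone energy, and do not recover the continuum rate. For nonlinear SBP schemes, recent convergence proofs cover bounded time intervals [10].

In this paper we remove the need for an energy. We assume a growth bound for the continuum problem, however it was proved, and transfer it to an arbitrary stable, convergent, fully discrete scheme. Boundaries and time-dependent coefficients are allowed. The main result is Theorem 3, which attains the exact continuum rate with no loss of order.

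Several ingredients are borrowed. Iterating a finite-time error estimate against the stability of the exact solution is familiar for parabolic equations [11], where the equation supplies the smoothing. High frequencies are filtered in numerical control theory [12], and contractive SBP filters are studied in [13]. Offsetting a loss of derivatives by smoothing is the idea of Nash and Moser [14], and our passage to nonlinear problems follows Strang [15]. What is new, to our knowledge, is the filtering schedules, the resulting bounds and the counterexample.

Section II fixes the hypotheses. Section III presents an ALTI that neither remedy of [1] removes. Section IV proves the positive results, and Section V applies them to a black hole and to the gauge wave. The appendix constructs the filters.

## II. Stable schemes and filters: an overview

Consider a linear symmetric hyperbolic system

$$\partial_tu=A^i(t,x)\,\partial_iu+B(t,x)\,u \tag{1}$$

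on a torus or a bounded Lipschitz domain $\Omega$ of dimension $d$, with homogeneous maximally dissipative boundary conditions. Let $S(t,s)$ be its solution operator, $\|\cdot\|_j$ the $H^j$ norm, and $\|\cdot\|=\|\cdot\|_0$. Fix an integer $N$, and let $Y_t\subset H^N$ be the closed subspace of data compatible with the boundary conditions at time $t$. We assume $S(t,s)Y_s\subset Y_t$. If there are no boundaries, or only outflow ones, then $Y_t=H^N$.

Grid functions carry the SBP scalar product, with norm $\|\cdot\|_h$. The time step is $\Delta t=O(h)$, with $1/\Delta t$ an integer. Times $0\le s\le t$ are multiples of $\Delta t$, and $S_h(t,s)$ is the solution operator of a one-step scheme. Constants $C,c$ never depend on $h,s,t$ or on the cutoff $K$ introduced below. We make three assumptions.

1. *Restriction.* A linear map $R$ from functions to grid functions satisfies
$$\|Rv\|_h\le C\|v\|,\qquad \|v\|\le C\left(\|Rv\|_h+h\|v\|_1\right). \tag{2}$$

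2. *Numerical stability.* For some $\beta$, which we are free to increase,
$$\|S_h(t,s)\|\le Ce^{\beta(t-s)}. \tag{3}$$

3. *Convergence.* For some $p>0$ and some integer $k$ with $p<k<N$,
$$\|(S_h(t,s)R-RS(t,s))v\|_h\le Ch^pe^{\beta(t-s)}\|v\|_k,\qquad v\in Y_s. \tag{4}$$

For $R$ one may take grid values of the truncated Fourier series, or of a local average at scale $h$ that reproduces polynomials of degree below $N$. In the latter case the second part of (2) is Poincaré's inequality.

Estimates (3) and (4) are the usual coarse output of the discrete energy method for problems with regular solutions [3,16]. They need no rearrangement and no dissipation. For periodic problems, with a time integrator of order at least $p$, one has $k=p+1$.

A filter is defined by finite-dimensional spaces $V_K(t)\subset Y_t$ such that

$$\|w\|_j\le CK^j\|w\|\quad(w\in V_K,\ 0\le j\le N),\qquad \inf_{w\in V_K}\|v-w\|\le CK^{-N}\|v\|_N\quad(v\in Y_t). \tag{5}$$

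For $K<1$ we set $V_K=\{0\}$, which satisfies (5). On a torus one takes the Fourier modes with $|\xi|\le K$. The appendix shows that such spaces always exist. The *filter* $\Pi_K$ is the orthogonal projection onto $RV_K$ in the SBP scalar product, that is, a least-squares fit. We omit its time argument.

**Lemma.** *If $Kh$ is sufficiently small, then $\|\Pi_K\|\le1$ and*

$$\|(1-\Pi_K)Rv\|_h\le CK^{-N}\|v\|_N,\qquad v\in Y_t. \tag{6}$$

*Moreover, for every grid function $y$ there is $w\in V_K$ with*

$$\Pi_Ky=Rw,\qquad \|w\|_j\le CK^j\|y\|_h\quad(0\le j\le N). \tag{7}$$

*Proof.* The left side of (6) equals $\inf_w\|R(v-w)\|_h$, so (6) follows from (2) and (5). If $\Pi_Ky=Rw$, the same inequalities give $\|w\|\le C\|y\|_h+ChK\|w\|$. Absorb the last term and apply (5). ∎

## III. Artificial instabilities that survive dissipation

Consider, on the torus $[0,2\pi]^2$, the system

$$\partial_tu=\tau_3\left(\partial_1-2\partial_2-\tfrac i2\right)u+\tfrac14\tau_1u-\tfrac18u,\qquad \tau_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad \tau_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}. \tag{8}$$

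Its real and imaginary parts form a real symmetric system. Discretize it with the standard centered differences of even order $p$ and any consistent Runge–Kutta method. Add the Kreiss–Oliger term

$$-\sigma h^{-1}\sum_i(-h^2D_{+i}D_{-i})^r\,u,\qquad 2r\ge p+2,$$

which preserves the order of accuracy. The choice in [1] is $p=r=2$.

**Theorem 1.** *The solutions of (8) satisfy $\|u(t)\|_j\le3e^{-t/8}\|u(0)\|_j$ for all $j$. For any fixed $\sigma\ge0$, and more generally for $\sigma=o(h^{-1/(p+1)})$, the scheme has a mode whose growth rate tends to $+1/8$ as $h\to0$. Its wave number is $O(h^{-p/(p+1)})$.*

*Proof.* On the mode $e^{i\xi\cdot x}$ the right side of (8) acts as $\mathcal N(\lambda)-\frac18$, where

$$\mathcal N(\lambda)=i\lambda\tau_3+\tfrac14\tau_1,\qquad \lambda=\xi_1-2\xi_2-\tfrac12,\qquad \mathcal N(\lambda)^2=\tfrac1{16}-\lambda^2 .$$

For integer $\xi$ we have $|\lambda|\ge\frac12$. With $\nu^2=\lambda^2-\frac1{16}$,

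$$e^{t\mathcal N}=\cos\nu t+\frac{\mathcal N}{\nu}\sin\nu t,\qquad \frac{\|\mathcal N\|}{\nu}\le\left(\frac{|\lambda|+1/4}{|\lambda|-1/4}\right)^{1/2}\le\sqrt3 .$$

This proves the decay.

The scheme replaces each $\xi_i$ by $s_h(\xi_i)$, where $s_h(\xi)=\xi-c_ph^p\xi^{p+1}+O(h^{p+2}|\xi|^{p+3})$ and $c_p>0$. Take $\xi=(2n+1,n)$, with $n$ the integer nearest to $[2c_p(2^{p+1}-2)h^p]^{-1/(p+1)}$. Then $\lambda$ is replaced by

$$\lambda_h=s_h(2n+1)-2s_h(n)-\tfrac12=\tfrac12-c_p(2^{p+1}-2)h^pn^{p+1}+o(1)\longrightarrow0 .$$

On this mode the dissipation is a scalar of size $O(\sigma h^{-1}(hn)^{2r})=O(\sigma h^{1/(p+1)})=o(1)$. The semi-discrete operator therefore has a real eigenvalue $\mu_h\to\frac14-\frac18$. Each time step multiplies its eigenvector by $1+\mu_h\Delta t+O(\Delta t^2)$. ∎

No local energy is sharp for (8). Suppose a uniformly bounded and positive symmetrizer $H(t,x)$ gives $\dot E\le2\omega E$ for all solutions, with $E=\langle u,Hu\rangle$. After integration by parts this is a pointwise matrix inequality, so it also holds on the torus with doubled period. There $\xi=(\frac12,0)$ is allowed and grows at rate $\frac18$. Hence $\omega\ge\frac18$, and the rearrangement method has no decaying energy to start from.

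## IV. Strict stability without a sharp energy

We now apply filters at selected integer times, just before the step that leaves that time. Let $G(t,s)$ be the resulting solution operator. It includes the filters at times in $[s,t)$, so $G(t,s)=G(t,t')G(t',s)$.

### A. Filtering at equal intervals

We begin with the weakest hypothesis, a bound that may lose $m\le N$ derivatives:

$$\|S(t,s)v\|\le Me^{\omega(t-s)}\|v\|_m,\qquad v\in Y_s. \tag{9}$$

Each filtering can cost a factor of order $MK^m$, because it restarts the estimate (9). The filters must therefore be far apart in time.

**Theorem 2.** *Assume (9). Let $\omega<\omega'\le\beta$ and $\kappa=m(\beta-\omega)/(\omega'-\omega)$. There are constants $c,C,C_1$ with the following property. Let $K\ge1$ satisfy $h^pK^{k+\kappa}\le c$, and apply $\Pi_K$ at the multiples of*

$$T=\left\lceil\frac{\log(2C_1K^m)}{\omega'-\omega}\right\rceil .$$

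*Then, for all $t\ge s\ge0$,*

$$\|G(t,s)\|\le CK^\kappa e^{\omega'(t-s)}. \tag{10}$$

*In particular, if $m=0$, both $T$ and the bound are independent of $h$ and $K$.*

*Proof.* Write $\Pi_Ky=Rw$ as in (7), and split $S_hRw=RSw+(S_hR-RS)w$. By (2), (4) and (9),

$$\|S_h(s+\tau,s)\Pi_K\|\le C_1\left(K^me^{\omega\tau}+h^pK^ke^{\beta\tau}\right). \tag{11}$$

This fixes $C_1\ge1$. The definition of $T$ gives $2C_1K^m\le e^{(\omega'-\omega)T}\le CK^m$, and hence

$$e^{(\beta-\omega)T}\le CK^\kappa,\qquad e^{(\beta-\omega')T}\le CK^{\kappa-m}.$$

For small $c$ it follows that $h^pK^ke^{(\beta-\omega)T}\le1$. The right side of (11) is then at most $2C_1K^me^{\omega\tau}$ for $\tau\le T$, and at most $e^{\omega'T}$ for $\tau=T$.

Cut $[s,t]$ at the filtering times. An initial unfiltered piece of length $\tau<T$ contributes at most $Ce^{\beta\tau}\le CK^{\kappa-m}e^{\omega'\tau}$. Each complete interval contributes at most $e^{\omega'T}$. A final incomplete interval of length $\tau$ contributes at most $2C_1K^me^{\omega'\tau}$. The product is (10). ∎

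For $m=0$ this theorem is optimal in two respects.

First, if any convergent scheme satisfies (10) with $\kappa=0$, then letting $h\to0$ and using (2) gives the same bound for $S$. The infimum of the rates that convergent schemes can attain uniformly in $h$ is thus exactly the continuum growth rate.

Second, for $k=p+1$ the cutoff may be as large as $ch^{-p/(p+1)}$, the scale at which phase errors per unit time become of order one. For problem (8), a cutoff $Ch^{-p/(p+1)}$ with large $C$ leaves the growing mode untouched. The exponent therefore cannot be improved.

### B. Dyadic filtering: the exact rate

To reach $\omega$ itself we use bounds on derivatives. Suppose that

$$\|S(t,s)v\|_i\le M(t-s)\,e^{\omega(t-s)}\|v\|_i,\qquad i=0,k,N,\quad v\in Y_s, \tag{12}$$

where $M(\cdot)\ge1$ is a nondecreasing function. These bounds limit how much of a smooth solution can reach a much higher cutoff. Errors made by one filter can then be removed by a coarser filter applied half as often, and so on.

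Let $C_0\ge2$ be at least as large as the constants in (2), (6) and (7), and at least $e^{|\beta-\omega|}$ times those in (3) and (4). Define

$$L_j=2C_0^2M(2^j),\qquad K_0=K,\qquad K_{j+1}=L_j^{-5/k}K_j,\qquad \Gamma(\tau)=\prod_{j\ge0:\ 2^j\le1+\tau}L_j ,$$

and write $\Pi_j=\Pi_{K_j}$. At time $0$ apply $\Pi_0$. At each integer time $n\ge1$ apply $\Pi_0\Pi_1\cdots\Pi_\ell$, where $2^\ell$ is the largest power of two dividing $n$. If the spaces are nested this product is just $\Pi_\ell$, and the levels used at $n=1,2,3,\dots$ are $0,1,0,2,0,1,0,3,\dots$

**Theorem 3.** *Assume (12). Let $h$ be small and $h^pK^k\le\frac12$. Then, for all $t\ge s\ge0$ and $v\in Y_0$,*

$$\|G(t,s)\|\le C_0^2\,\Gamma(t-s)^2\,e^{\omega(t-s)}, \tag{13}$$

$$\|G(t,0)Rv-RS(t,0)v\|_h\le C_0^2\,(h^p+K^{-N})\,\Gamma(t)^{7+5N/k}\,e^{\omega t}\|v\|_N. \tag{14}$$

*If $M$ is constant and $K=h^{-\theta}$ with $p/N\le\theta<p/k$, the error is therefore at most*

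$$Ch^p(1+t)^be^{\omega t}\|v\|_N, \tag{15}$$

*with $b$ and $C$ independent of $h$ and $t$. If $M$ grows polynomially, then $\Gamma(t)\le\exp[C\log^2(2+t)]$. If $\log M(t)=o(t)$, then $\log\Gamma(t)=o(t)$.*

*Proof.* Multiplying all solution operators by $e^{-\omega(t-s)}$, we may take $\omega=0$. Note that $L_j\ge4C_0\ge8$.

*Step 1: dyadic blocks.* For $s$ a multiple of $2^j$ and $s<t\le s+2^j$, we define operators $Z_j(t,s)$ recursively. Put $Z_0(t,s)=S_h(t,s)\Pi_0$ and $Z_{j+1}=\hat Z_j\Pi_{j+1}$, where, with $s'=s+2^j$,

$$\hat Z_j(t,s)=\begin{cases}Z_j(t,s),&t\le s',\\ Z_j(t,s')\,Z_j(s',s),&t>s'.\end{cases}$$

If $s$ is an odd multiple of $2^j$, or if $s=j=0$, then $G(t,s)=Z_j(t,s)$. For any other positive multiple, $G(t,s)$ is $Z_j(t,s)$ composed on the right with further projections.

Let $P_0=C_0$ and $P_{j+1}=2L_jP_j$. We claim that, for $v\in Y_s$,

$$\|Z_j\|\le L_j,\qquad \|(Z_jR-RS)v\|_h\le P_jh^p\|v\|_k+L_j^3K_j^{-N}\|v\|_N. \tag{16}$$

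For $j=0$, the argument leading to (11) gives $\|Z_0\|\le C_0^2M(1)+C_0^2h^pK^k\le L_0$. The second bound follows from (3), (4), (6) and

$$Z_0R-RS=S_h(\Pi_0-1)R+(S_hR-RS).$$

*Step 2: induction.* Assume (16) at level $j$. Then $\|\hat Z_j\|\le L_j^2$. For $t>s'$,

$$\hat Z_jR-RS=Z_j(t,s')\big[Z_j(s',s)R-RS(s',s)\big]+\big[Z_j(t,s')R-RS(t,s')\big]S(s',s).$$

By (12), and since $M(2^j)\le L_j$, the error bound in (16) is multiplied by at most $2L_j$. This is trivially true for $t\le s'$ as well. Since $K_j^{-N}\le L_j^{-5}K_{j+1}^{-N}$, we obtain

$$\|(\hat Z_jR-RS)v\|_h\le P_{j+1}h^p\|v\|_k+\frac{1}{2C_0}K_{j+1}^{-N}\|v\|_N. \tag{17}$$

Passing from $\hat Z_j$ to $Z_{j+1}$ adds the term $\hat Z_j(\Pi_{j+1}-1)Rv$, whose norm is at most $C_0L_j^2K_{j+1}^{-N}\|v\|_N$. As $C_0L_j^2+1\le L_{j+1}^3$, the error bound in (16) holds at level $j+1$.

For the norm bound, write $\Pi_{j+1}y=Rw$, so that $Z_{j+1}y=RSw+(\hat Z_jR-RS)w$. By (7), (12) and (17),

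$$\|Z_{j+1}\|\le C_0^2M(2^{j+1})+C_0P_{j+1}h^pK_{j+1}^k+\tfrac12 .$$

The sequence $P_jK_j^k$ decreases, because $2L_j\le L_j^5$. The middle term is therefore at most $C_0^2h^pK^k\le C_0^2/2$, and the sum is at most $L_{j+1}$. This proves (16).

*Step 3: arbitrary intervals.* Remove from $[s,t]$ two end pieces of length at most one, so that the remainder is empty or has positive integer endpoints. Each end piece contributes a factor at most $C_0$. The remainder is the union of its maximal dyadic subintervals, of which there are at most two of each length. The first bound in (16) now gives (13).

For (14), cut $[0,t]$ at the times $t_i=0,1,2,4,\dots$, ending at $t$. Then

$$G(t,0)R-RS(t,0)=\sum_iG(t,t_{i+1})\big[G(t_{i+1},t_i)R-RS(t_{i+1},t_i)\big]S(t_i,0).$$

Each bracket has the form $Z_jR-RS$. With $\Gamma=\Gamma(t)$, we have $P_j\le\Gamma^2$, $L_j^3K_j^{-N}\le\Gamma^{3+5N/k}K^{-N}$ and $\|S(t_i,0)v\|_N\le\Gamma\|v\|_N$. There are at most $\Gamma$ terms. Together with (13), this gives (14).

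The remaining statements follow by summing $\log L_j$ over $2^j\le1+t$. ∎

For a bounded problem, (15) keeps the error small for $t\ll h^{-p/b}$, whereas (4) guarantees this only for $t=O(\log(1/h))$. The cutoffs $K_j$ eventually fall below one, but only after the prefactor in (14) has exceeded one. The content of the theorem is that its bounds are uniform in $h$.

### C. Sources and quasi-linear equations

Let $U(t)$ be a smooth solution of an inhomogeneous or quasi-linear system. Write $t_n=n\Delta t$ and $U^n=RU(t_n)$, and let $u^{n+1}=\mathcal F_n(u^n)$ be the scheme. Now $S$ refers to the equations linearized about $U$, and $S_h$ is generated by the derivatives $\mathcal F_n'=\mathcal F_n'(U^n)$. With $\gamma=1+d/2$, assume

$$\|\mathcal F_n(U^n)-U^{n+1}\|_h\le C\Delta t\,h^p, \tag{18}$$

$$\|\mathcal F_n(U^n+e)-\mathcal F_n(U^n)-\mathcal F_n'e\|_h\le C\Delta t\,h^{-\gamma}\|e\|_h^2\quad\text{for }\|e\|_h\le h^\gamma. \tag{19}$$

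The first condition is consistency. The second holds for explicit Runge–Kutta difference schemes with uniformly smooth coefficients, when $U$ stays in a compact set of admissible states and has bounded derivatives. Indeed, the discrete right side then has first derivative $O(1/h)$ and second derivative bounded by $Ch^{-1}\|e\|_\infty\|e\|_h$, while $\|e\|_\infty\le Ch^{-d/2}\|e\|_h$.

Let $\Pi^{(n)}$ be the product of the filters applied at $t_n$, or the identity if there are none. Suppose that, for a nondecreasing function $W\ge1$,

$$\|G(t,s)\|\le W(t)e^{\omega'(t-s)},\qquad \|(1-\Pi^{(n)})U^n\|_h\le W(t_n)h^p. \tag{20}$$

Both theorems supply (20) when $K\ge h^{-p/N}$, $U$ is bounded in $H^N$, and (6) applies to $U(t)$. The last condition is automatic without incoming boundaries, and for the spline filter of the appendix. Theorem 2 gives $W=CK^\kappa$. Theorem 3 gives $\omega'=\omega$ and $W=C\Gamma^{5N/k}$, since $\|(1-\Pi_0\cdots\Pi_\ell)y\|_h\le\sum_{j\le\ell}\|(1-\Pi_j)y\|_h$.

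**Theorem 4.** *Assume (18)–(20), and put $\varphi(t)=1+\int_0^te^{\omega'\tau}d\tau$. The solution of $u^{n+1}=\mathcal F_n(\Pi^{(n)}u^n)$, $u^0=U^0$, satisfies*

$$\|u^n-U^n\|_h\le CW(t)^2\varphi(t)\,h^p\qquad\text{for }t_n\le t,$$

*provided $W(t)^3\varphi(t)^2h^{p-\gamma}\le c$. For linear problems this proviso is unnecessary.*

*Proof.* Put $e^n=u^n-U^n$, $f_n=(\Pi^{(n)}-1)U^n$ and $\tilde e^n=\Pi^{(n)}e^n+f_n$. Let $\tau_n$ be the defect in (18), and $r_n$ the remainder in (19) at $e=\tilde e^n$. Then $e^{n+1}=\mathcal F_n'\tilde e^n+r_n+\tau_n$, so

$$e^n=\sum_{l<n}G(t_n,t_{l+1})\left(\mathcal F_l'f_l+r_l+\tau_l\right).$$

The terms $f_l$ vanish except at integer times. With $W$ and $\varphi$ evaluated at $t$, and as long as (19) applies,

$$\|e^n\|_h\le C_2W\varphi\Big(Wh^p+h^{-\gamma}\max_{l<n}\|\tilde e^l\|_h^2\Big),\qquad C_2\ge1 .$$

In the linear case the last term is absent. Otherwise set $E=2C_2W^2\varphi h^p$ and $c=1/(16C_2^2)$. If $\|e^l\|_h\le E$ for $l<n$, then $\|\tilde e^l\|_h\le2E\le h^\gamma$. Hence (19) applies, and

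$$\|e^n\|_h\le\tfrac12E+8C_2^2W^3\varphi^2h^{p-\gamma}E\le E .$$

Induction on $n$ completes the proof. ∎

Two consequences hold for quasi-linear systems when $p>1+d/2$. If the linearization decays exponentially in $L^2$, Theorem 2 gives an error $O(h^p)$ uniformly for $0\le t<\infty$. If it is merely bounded, in the sense of (12) with $\omega=0$ and constant $M$, Theorem 3 gives convergence uniformly on $0\le t\le h^{-\delta}$ for some $\delta>0$.

### Summary

The filters use the grid and upper bounds for the constants, but no energy. They apply directly to the model problems in which ALTI have been observed.

For $\dot u=u'+u/x$ on $[1,2]$, the first example of [1], homogeneous solutions vanish after time one. Thus (9) holds with $m=0$ and any $\omega$. Once filtered, the scheme that grows exponentially in [1] converges uniformly in time.

For $\dot u+(a(x)u)'=0$ on a circle with $a>0$, studied in [8], the solution operator is periodic in time. Every stable split form, once filtered, satisfies (15) with $\omega=0$.

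## V. Sample problems

### A. A scalar field on a rotating black hole

Consider $(\Box-\mu^2)\Phi=0$ on Kerr–de Sitter spacetime, in stationary horizon-penetrating coordinates. Let $\Omega$ be a spherical shell extending slightly beyond the event and cosmological horizons. Both boundaries are spacelike and outflow. No Killing field is timelike throughout this region, so the conserved energies are indefinite.

We use the linear case of Theorem 2 of Hintz and Vasy [17]. For sufficiently slow rotation and sufficiently small $\mu>0$, there is $\nu>0$ with the following property. If $e^{\nu t}f$ lies in every spacetime Sobolev space on $[0,\infty)\times\Omega$, then so does $e^{\nu t}\Phi$, where $\Phi$ is the forward solution of $(\Box-\mu^2)\Phi=f$.

Cutting off a homogeneous solution near $t=0$ shows that $e^{\nu t}\|(\Phi,\partial_t\Phi)(t)\|_j$ is bounded, for all smooth data and all $j$. The uniform boundedness principle on the Fréchet space $C^\infty(\bar\Omega)$ then gives an integer $m_1$ with

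$$\|(\Phi,\partial_t\Phi)(t)\|_1\le Ce^{-\nu t}\|(\Phi,\partial_t\Phi)(0)\|_{m_1}. \tag{21}$$

We reduce to first order with constraint damping, as in [18]. Let $\alpha$ be the lapse, $g_{ij}$ the spatial metric, and $\partial_0$ the operator $\partial_t$ minus the Lie derivative along the shift. For a constant $\zeta>0$, take

$$\partial_0\Phi=\Psi-\zeta\Phi,\qquad \partial_0\Phi_i=\partial_i\Psi-\zeta\Phi_i,\qquad \partial_0\Psi=\alpha^2g^{ij}\nabla_i\Phi_j+\dots$$

The dots are the undifferentiated terms that reproduce the Klein–Gordon equation when $\Phi_i=\partial_i\Phi$. This system is symmetrized by $\Phi^2+\alpha^{-2}\Psi^2+g^{ij}\Phi_i\Phi_j$. Its characteristics are causal, so it needs no boundary conditions and $Y_t=H^N$.

The constraint $\mathcal C_i=\Phi_i-\partial_i\Phi$ obeys the outflow transport equation $\partial_0\mathcal C_i=-\zeta\mathcal C_i$. For large $\zeta$ it decays like $e^{-2\nu t}$ in $H^{m_1+1}$. The field $\Phi$ solves the Klein–Gordon equation with a source linear in $\mathcal C$ and its first spatial derivatives. Duhamel's formula, (21) and stationarity therefore give (9), with $\omega=-\nu$ and $m=m_1+2$.

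**Corollary.** *Take any linear scheme for this system that satisfies (2)–(4) and (18), and any smooth Klein–Gordon solution. For every $\epsilon>0$, filtering at equal intervals can be chosen so that, for small $h$,*

$$\sup_{n\ge0}\|u^n-U^n\|_h\le C_\epsilon h^{p-\epsilon}.$$

*Proof.* Take $\omega'=-\nu/2$, which fixes $\kappa$ independently of $N$. Choose $\theta>0$ with $\theta(k+\kappa)<p$ and $2\theta\kappa\le\epsilon$, and then $N\ge\max(m,p/\theta)$. The solution is bounded in $H^N$. Apply Theorems 2 and 4 with $K=h^{-\theta}$, noting that $\varphi$ is bounded. ∎

### B. The linearized gauge wave

The gauge wave has lapse $\hat\alpha=\exp[\frac A2\sin\pi(x-t)]$ and $\hat g_{xx}=\hat\alpha^2$. We take the five linear equations of Section IV B of [1] for $\delta\alpha$, $\mathcal A=\delta\mathcal A_x$, $\delta g_{xx}$, $\delta K_{xx}$ and $\delta d_{xxx}$. We impose periodic boundary conditions in place of the reflecting ones used there. The data need not satisfy the constraints.

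Let $w=\partial_x\ln\hat\alpha=-\partial_t\ln\hat\alpha$, and define

$$a=\frac{\delta\alpha}{\hat\alpha},\qquad q=\frac{\delta g_{xx}}{2\hat\alpha^2},\qquad \Theta=\frac{\delta K_{xx}}{\hat\alpha}+w(a-2q),\qquad z=\mathcal A-\frac{\delta d_{xxx}}{2\hat\alpha^2}+2wq .$$

The change to $(a,q,\Theta,z,\mathcal A)$ and its inverse are uniformly bounded in every $H^j$. Substitution gives

$$\dot a=\dot q=-\Theta,\qquad \dot z=0,\qquad \dot\Theta+\mathcal A'=-2w'(a-q)-wz,\qquad \dot{\mathcal A}+\Theta'=wX,$$

where $X=(a-2q)'+\mathcal A-2z$. It follows that $\dot X=wX$. Thus $a-q$, $z$ and $\hat\alpha X$ are independent of time.

Put $\rho=w(t)\hat\alpha(s)/\hat\alpha(t)$, $f=(a-2q)(s)$ and $\tilde\Theta=\Theta-\rho f$. Then

$$\dot{\tilde\Theta}+\mathcal A'=-2w'(a-q)-wz-\dot\rho f,\qquad \dot{\mathcal A}+\tilde\Theta'=\rho\,(\mathcal A-2z)(s)-\rho'f .$$

This is the flat wave system. Its sources are bounded in $H^j$ by the $H^j$ norm of the data, uniformly in time. Hence $\Theta$ and $\mathcal A$ grow at most linearly, and $a$ and $q$ at most quadratically.

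So (12) holds with $\omega=0$ and $M(\tau)=C(1+\tau)^2$. By Theorem 3, any stable discretization of order $p$, filtered dyadically, has error at most

$$Ch^p\exp\!\left[C\log^2(2+t)\right]\|v\|_N\qquad\text{for all }t\ge0 .$$

The scheme may be written in the original variables and needs no dissipation. The change of variables enters only the proof.

## VI. Conclusions

A sharp energy is not needed to remove exponential ALTI. With intermittent filtering, a stable and convergent scheme inherits the exponential rate of the continuum problem. It does so exactly under (12), and to within any prescribed margin under (9). This holds for the fully discrete scheme, and includes problems on which rearrangement and standard dissipation both fail.

The results have limits. Where a sharp local energy exists, the method of [1] gives a semi-discrete bound without our factor $\Gamma$. We have not optimized the exponent $b$ or the cutoffs, and the analysis does not determine the resolution at which filtering becomes useful in practice. The regularity behind (4) can fail at corners with incoming data. Finally, an application to the full Einstein equations requires a bound such as (9) for the chosen gauge and formulation, including constraint-violating perturbations.

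## Appendix: Filters on excised domains

*Existence.* The embedding $Y_t\subset L^2$ is compact. Hence $Y_t$ has a basis $e_i$ that is orthogonal in both $H^N$ and $L^2$. Let $V_K$ be spanned by the $e_i$ with $\|e_i\|_N\le K^N\|e_i\|$. Expansion in this basis gives the second inequality in (5), and the first for $j=N$. Interpolation gives the other values of $j$.

*Splines.* Let $\Omega$ be a box, possibly with a smaller box excised. Take for $V_K$ the tensor-product splines of degree $N$, with simple knots spaced comparably to $1/K$ and including all the faces. The first inequality in (5) follows by scaling on each cell. The second holds for all $v\in H^N$, by extension and standard spline approximation [19]. The filter is then a banded least-squares fit. When $Y_t=H^N$, these spaces meet all the requirements of Section II.

*Boundary conditions.* For $m=0$, Theorem 2 remains true with these splines even if they violate the boundary conditions. We only need $Y_s$ to contain the $H^N$ functions that vanish near $\partial\Omega$.

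To see this, write $\Pi_Ky=Rw$ and let $0<\epsilon<1$. Choose a cutoff $0\le\chi\le1$ that vanishes near $\partial\Omega$, equals one at distances above $\epsilon^2/K$, and has $j$th derivatives $O((K/\epsilon^2)^j)$. It differs from one on a fraction $O(\epsilon^2)$ of each cell, and $w$ is a polynomial on each cell. Therefore

$$\|(1-\chi)w\|\le C\epsilon\|w\|,\qquad \|\chi w\|_k\le C\epsilon^{-2k}K^k\|w\| .$$

Apply (3) to $R((1-\chi)w)$, and (4) and (9) to $\chi w\in Y_s$. In place of (11) we obtain

$$\|S_h(s+\tau,s)\Pi_K\|\le C_1\left[e^{\omega\tau}+\left(\epsilon+\epsilon^{-2k}h^pK^k\right)e^{\beta\tau}\right],$$

with $C_1$ independent of $\epsilon$. Fix $T$ as before. Then choose $\epsilon$, and finally $c$, so that $(\epsilon+\epsilon^{-2k}c)e^{(\beta-\omega)T}\le1$. The rest of the proof is unchanged. Since (6) now holds on all of $H^N$, Theorem 4 also covers inhomogeneous boundary data.
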